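\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\II}{\mathbb I}
\newcommand{\JS}{\mathcal Z}
\newcommand{\KK}{K\!K}
\newcommand{\cstar}{\mbox{$C^*$}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\step}[2]{\medskip\noindent{\sl #1$^\circ$: #2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[K\"unneth classes and non-classifiability]
{K\"unneth Classes and Non-Classifiability of \cstar-Algebras of Real Rank Zero
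and Stable Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large classes of nuclear \cstar-algebras of real rank zero and stable rank one
are classified by countable invariants built from $K$-theory, and
counterexamples have been met by enlarging the invariant. We prove that no
enlargement can succeed in general. Equality modulo $c_0$ on $\RR^\NN$ is Borel
reducible to isomorphism of unital approximately subhomogeneous algebras of real
rank zero and stable rank one. Hence these algebras are not classifiable by
countable structures.

Our examples have the same ordered $K_0$-group, are ideal-related
$\KK$-equivalent, and become isomorphic when tensored with the Jiang--Su algebra.
They are told apart by a class in $K$-theory modulo $2$ which vanishes in each of
a sequence of simple quotients. The obstruction is the size of the $K_0$-classes
that witness the vanishing.
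\end{abstract}
\maketitle

\section{Introduction}

Since Elliott's classification of the $AT$ algebras of real rank zero
\cite{El}, it has been hoped that all separable nuclear \cstar-algebras of real
rank zero and stable rank one, simple or not, are determined by algebraic data.
Most of the evidence comes from inductive limits. The $AD$ algebras are built
from matrices over the circle and over dimension drop intervals. We use the term
$ASH$ in its current, wide sense, for all countable inductive limits of separable
subhomogeneous \cstar-algebras.

The data have been revised several times. Gong \cite{Go} and
D\u{a}d\u{a}rlat--Loring \cite{DL1} showed that the graded ordered group $K_*$ is
not enough. Eilers \cite{Ei} traced the defect to the K\"unneth sequence for
$K$-theory with coefficients, which need not split compatibly with ideals. He
showed that it does split in this way for $AD$ algebras of real rank zero with
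finitely many ideals, so that $K_*$ classifies these. With arbitrary ideals,
ordered total $K$-theory is complete for $AD$ algebras of real rank zero
\cite{DL2}, and for a larger class with slow dimension growth \cite{DG}. An and
Liu \cite{AL} then found that total $K$-theory fails beyond that class, and
proposed the total Cuntz semigroup. This was followed by latticed total
$K$-theory \cite{ALL}, and by examples in which the total $K$-theory of quotients
is needed too \cite{AEGL}.

Each of these invariants is, or is determined by, a countable algebraic
structure. One may therefore ask whether {\em some}\/ countable structure
classifies the whole class. For simple nuclear \cstar-algebras in general the
answer is negative, by Farah, Toms and T\"ornquist \cite{FTT}. Their proof rests
on the tracial simplex, which in real rank zero is determined by $K_0$. Toms'
counterexample to the Elliott conjecture \cite{To} has real rank one and is
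detected by the Cuntz semigroup, which in our class is also determined by $K_0$.
Very recently, An, Gong and Liu \cite{AGL} showed that a simple $ASH$ algebra of
real rank zero and stable rank one may have perforated $K_0$-group. Perforation
is itself visible in the invariant, so this does not yet obstruct classification.

We shall see that it leads to a further invariant, which varies continuously. Write
$\JS$ for the Jiang--Su algebra.

\begin{theorem}\label{main}
There is a Borel family $(A_x)_{x\in\RR^\NN}$ of unital separable $ASH$ algebras
of real rank zero and stable rank one, with countable primitive ideal space, such
that the following hold for all $x,x'$.
\begin{itemize}
\item[(i)] If $x-x'\in c_0$, then $A_x\simeq A_{x'}$. Otherwise $A_x$ and
$A_{x'}$ are not even stably isomorphic.
\item[(ii)] $A_x\otimes\JS\simeq A_{x'}\otimes\JS$, and there is an ideal-related
$\KK$-equivalence from $A_x$ to $A_{x'}$ which induces an isomorphism
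\[
(K_0(A_x),K_0(A_x)^+,[1])\simeq(K_0(A_{x'}),K_0(A_{x'})^+,[1]).
\]
\end{itemize}
\end{theorem}

The $A_x$ are nuclear, and all their subquotients satisfy the universal
coefficient theorem. By (ii) they share the Cuntz semigroup and the total
$K$-theory of all subquotients, with all natural maps between these groups. In
particular, the invariants of \cite{DG} and \cite{ALL} do not separate them.

The word ``Borel'' refers to the usual coding of a separable \cstar-algebra by a
generating sequence of operators on a fixed Hilbert space \cite{FTT}. The
translation action of $c_0$ on $\RR^\NN$ is turbulent. So by Hjorth's theorem
\cite[Chapter 3, Theorem 3.18]{Hj}, a Borel assignment of countable structures
whose isomorphism type is constant on the cosets of $c_0$ has constant
isomorphism type on a comeagre set. The cosets are meagre, so (i) gives:

\begin{corollary}
Separable nuclear \cstar-algebras of real rank zero and stable rank one are not
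classifiable by countable structures, up to isomorphism or up to stable
isomorphism. This remains true for unital $ASH$ algebras with fixed ordered
$K_0$-group, ideal-related $\KK$-class and $\JS$-stabilization.
\end{corollary}

The mechanism is a quantitative form of the one in \cite{DL1,Ei}. A K\"unneth
class, that is, a lift of a $2$-torsion element of $K_1$ to $K_0(-;\ZZ/2)$, is
mapped to a sequence of simple algebras. In the $n$-th of them it becomes the
reduction modulo $2$ of a very small class $r_n\in K_0$. We arrange that
$r_n=2y_n$, so that $K$-theory with coefficients sees nothing. But in a
perforated group the half of a small element can be large, and the asymptotic
size of $y_n$ turns out to be an isomorphism invariant.

Sections \ref{inv} and \ref{halves} establish this for any simple algebra with
suitable halves. Section \ref{build} produces such an algebra, using the
extension theorem of \cite{AGL} to obtain real rank zero.

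\section{Invariants for dimension drop algebras}\label{inv}

In an ordered group, $|y|\le g$ will mean $-g\le y\le g$. Let
\[
\II=\{f\in C([0,1],M_2)\mid f(0),f(1)\in\CC1\}.
\]
This algebra has stable rank one, $K_0(\II)=\ZZ[1]$ and $K_1(\II)=\ZZ/2$. For
$f\in M_N(\II)$ write $f(0)=f_0\otimes1_2$ and $f(1)=f_1\otimes1_2$, and put
\[
\osc(f,\delta)=\sup\{\|f(s)-f(s')\|\mid|s-s'|\le\delta\}.
\]
The irreducible representations of $M_N(\II)$ are indexed by $[0,1]$. They are
$f\mapsto f_0$, $f\mapsto f_1$, and $f\mapsto f(s)$ for $0<s<1$.

Call a $*$-homomorphism $\theta:M_N(\II)\to D$ {\em elementary}\/ if its image is
finite-dimensional. It is then an orthogonal sum, over finitely many $s$, of the
irreducible representation at $s$ followed by an embedding of a matrix algebra in
$D$. The {\em multiplicity}\/ $\mu_\theta(s)\in K_0(D)^+$ is the class of the
image of a minimal projection under this embedding, and is $0$ if $s$ does not
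occur. Multiplicities are unchanged by restriction to the corner $\II$ of
$M_N(\II)$, and
\begin{equation}\label{total}
[\theta(1)]=N\Bigl(\mu_\theta(0)+\mu_\theta(1)+2\sum_{0<s<1}\mu_\theta(s)\Bigr).
\end{equation}
Suppose that $D$ is unital of stable rank one. Then projections cancel. Hence
every finitely supported positive function for which the right side of
\eqref{total} equals $[1]$ is the multiplicity of a unital elementary map, which
is unique up to unitary equivalence.

Recall the natural exact sequence
\[
K_0(D)\xrightarrow{\ \times2\ }K_0(D)\xrightarrow{\ \rho\ }K_0(D;\ZZ/2)
\longrightarrow K_1(D)\xrightarrow{\ \times2\ }K_1(D).
\]
The boundary map of $0\to C_0((0,1),M_2)\to\II\to\CC\oplus\CC\to0$ on $K_0$ is
$(a,b)\mapsto\pm2(a-b)$, which vanishes modulo $2$. So there is a K\"unneth class
$z\in K_0(\II;\ZZ/2)$ which is sent to $0$ by $f\mapsto f_0$ and to $\rho[1]$ by
$f\mapsto f_1$. It controls the multiplicity at $1$, uniformly in the target.

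\begin{lemma}\label{rigid}
There are a finite set $\mathcal F\subseteq\II$, a number $\gamma>0$ and an
integer $C$ with the following property. If $D$ is unital and
$\theta,\theta':\II\to D$ are elementary maps with
$\|\theta(f)-\theta'(f)\|<\gamma$ for $f\in\mathcal F$, then
$[\theta(1)]=[\theta'(1)]$ and
\[
\mu_\theta(1)-\mu_{\theta'}(1)=2y\quad\text{for some }y\in K_0(D)
\text{ with }|y|\le C[\theta(1)].
\]
\end{lemma}
\begin{proof}
The first claim holds if $1\in\mathcal F$ and $\gamma\le1$. Suppose that no
choice works for the second. Then there are elementary maps
$\theta_i,\theta_i':\II\to D_i$ such that $\|\theta_i(f)-\theta_i'(f)\|\to0$ for
all $f$, while $\mu_{\theta_i}(1)-\mu_{\theta_i'}(1)$ has no half $y$ with
$|y|\le i[\theta_i(1)]$. Conjugating by unitaries tending to $1$, we may assume
that $\theta_i(1)=\theta_i'(1)$. Let $E_i$ be the corner of $D_i$ defined by this
projection, and put $E=\prod E_i/\bigoplus E_i$. Both sequences define the same
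map $\theta:\II\to E$.

Let $p_i$ be the unit of the summand of $\theta_i$ at $1$, and let $p\in E$ be the
image of $(p_i)$. In each $\theta_i$, replace $f(s)$ by $f(\lambda s)$ for all
$0<s<1$, where $\lambda\in[0,1]$. The result is continuous in $\lambda$ uniformly
in $i$, so $\theta$ is homotopic to $f\mapsto f_0(1-p)+f_1p$. Therefore
$\theta_*z=\rho[p]$. Defining $p'$ from the $\theta_i'$, we also get
$\theta_*z=\rho[p']$.

Thus $[p]-[p']=2([a]-[b])$ for projections $a,b$ in some $M_k(E)$. Lift these to
sequences of projections $a_i,b_i\in M_k(E_i)$. For large $i$ we have
$[p_i]-[p_i']=2([a_i]-[b_i])$, and $[a_i]-[b_i]$ is bounded by $k[\theta_i(1)]$.
This is a contradiction once $i\ge k$.
\end{proof}

The next lemma is a converse. Its proof is the usual device of shifting
eigenvalues by one step.

\begin{lemma}\label{shift}
Let $D$ be unital of stable rank one, let $m\ge2$, and let $y,g\in K_0(D)$ satisfy
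$|y|\le g$, $g\ge0$. Let $\theta,\theta':M_N(\II)\to D$ be unital elementary maps whose
multiplicities agree on $(0,1)$, and are at least $2g$ at each of the points
$1/m,\dots,(m-1)/m$. Assume that
\[
\mu_{\theta'}(0)=\mu_\theta(0)-2y,\qquad\mu_{\theta'}(1)=\mu_\theta(1)+2y.
\]
Then there is a unitary $w\in D$ with
$\|w\theta(f)w^*-\theta'(f)\|\le2\osc(f,1/m)$ for all $f$.
\end{lemma}
\begin{proof}
For $0\le a\le2g$, modify $\theta$ as follows. At each point $l/m$ with $0<l<m$,
split off a summand of multiplicity $a$ and move it to $(l+1)/m$. At $1/m$, split
off a further summand of multiplicity $2g-a$ and move it to $0$. The resulting map
$\theta_a$ satisfies $\|\theta_a(f)-\theta(f)\|\le\osc(f,1/m)$.

A summand which arrives at an endpoint has its multiplicity doubled. So the
multiplicity of $\theta_a$ exceeds that of $\theta$ by $2(2g-a)$ at $0$, by $-2g$
at $1/m$, and by $2a$ at $1$, and is unchanged elsewhere. It follows that
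$\theta_{g+y}$ and $\theta'_g$ have the same multiplicities, so they are unitarily
equivalent.
\end{proof}

We shall use an $AD$ algebra in the style of Goodearl \cite{Gd}. Put $N_1=1$,
$N_{j+1}=2^{j+1}N_j$ and $Q_j=M_{N_j}(\II)$. Embed $Q_j$ unitally in $Q_{j+1}$ by
\begin{equation}\label{connect}
f\mapsto\diag\bigl(f,\ f_0,\ f(1/2^j),\ f(2/2^j),\ \dots,\ f((2^j-1)/2^j)\bigr),
\end{equation}
where all blocks but the first are regarded as matrices over $\CC1\subseteq\II$.
Let $Q$ be the closure of the union of the $Q_j$. The image of $f\in Q_j$ in a
later $Q_k$ is the direct sum of $f$ and a scalar matrix, so it has the same
oscillation as $f$.

\begin{lemma}\label{Q}
$Q$ is simple, of real rank zero and stable rank one, with
$(K_0(Q),[1])=(\ZZ[\frac12],1)$ and $K_1(Q)=\ZZ/2$. Every automorphism of $Q$ is
approximately inner.
\end{lemma}
\begin{proof}
The maps \eqref{connect} induce multiplication by $2^{j+1}$ on $K_0$ and the
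identity on $K_1$. Stable rank one passes to the limit. A nonzero $f\in Q_j$
eventually acquires a nonzero scalar block and so becomes full. Hence $Q$ is
simple.

Let $h\in Q_j$ be self-adjoint and not invertible, and let $\epsilon>0$. At some
dyadic $s\in(0,1)$, the matrix $h(s)$ has an eigenvalue in
$(-\epsilon,\epsilon)$. This block occurs arbitrarily many times in the images of
$h$ at later stages. So at some stage, after conjugation by a scalar unitary, $h$
is within $\epsilon$ of $\diag(h,0_{N_j},c)$ with $c$ an invertible self-adjoint
scalar matrix. Now $\diag(h,0)$ is the limit of the invertible self-adjoint
matrices $\left(\begin{smallmatrix}h&t\\t&0\end{smallmatrix}\right)$ as
$t\downarrow0$. Thus $Q$ has real rank zero.

An automorphism of $Q$ acts trivially on $K_0$ and $K_1$, hence also on
$K_1(Q;\ZZ/n)=K_1(Q)/n$. The group $K_0(Q;\ZZ/n)$ is an extension of a group of
order at most $2$ by the group $\ZZ[\frac12]/n$ of odd order, so the action on it
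is trivial too. By \cite{DL2}, an automorphism of an $AD$ algebra of real rank
zero which acts trivially on total $K$-theory is approximately inner.
\end{proof}

\section{Large halves}\label{halves}

Let $B$ be a unital \cstar-algebra of stable rank one. A {\em dyadic scale}\/ for
$B$ is a positive homomorphism $\ZZ[\frac12]\to K_0(B)$ sending $1$ to $[1]$. It
is injective, since $B$ is stably finite. Having fixed one, we regard dyadic
rationals as elements of $K_0(B)$.

\begin{definition}\label{large}
$B$ has {\em large halves}\/ if it has a dyadic scale such that, for every dyadic
$\delta>0$, there is a step function $y:[0,1]\to K_0(B)$ with $y(0)=0$ and the
following properties. Here $\tau,\tau'\in[0,1]$ and $s$ is dyadic.
\begin{itemize}
\item[(H1)] $0\le2y(\tau)\le\delta$.
\item[(H2)] $|y(\tau)-y(\tau')|\le s$ whenever $s\ge|\tau-\tau'|+\delta$.
\item[(H3)] If $y(\tau)+t\ge-s$ for some torsion element $t\in K_0(B)$, then
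$s\ge\tau/8-\delta$.
\end{itemize}
\end{definition}

\begin{remark}\mbox{}

\noindent$1^\circ$: If $K_0(B)$ is weakly unperforated, then (H1) forces
$y(1)\ge-\delta$, which contradicts (H3) for small $\delta$. So a simple
$\JS$-stable algebra never has large halves.

\noindent$2^\circ$: Torsion must be allowed in (H3), because only $2y(\tau)$ will
enter the construction below. The perforation exhibited in \cite{AGL} is detected
through a line bundle whose reduced class has order two, so it does not give (H3)
as it stands.
\end{remark}

\begin{proposition}\label{reduce}
If there is a simple unital $ASH$ algebra $B$ of real rank zero and stable rank one
with large halves, then Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
Put $G=K_0(B)$ and $\epsilon_n=1/N_n$. For $n\ge2$, let $y_n$ be a function as in
Definition \ref{large} with $\delta=\epsilon_n$. Write $B$ as the closure of an
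increasing union of unital subhomogeneous subalgebras $B^{(m)}$.

\step{1}{The algebras.}
Fix a bijection $n\leftrightarrow(k,l)$ between $\{2,3,\dots\}$ and
$\{1,2,\dots\}\times\ZZ$, and for $x\in\RR^\NN$ put
\[
\tau_n(x)=\min\{1,|x_k-l/k|\}.
\]
By (H1) there is a unital elementary map $\psi_n^x:Q_n\to B$ with multiplicities
\[
\epsilon_n-2y_n(\tau_n(x))\ \text{ at }0,\qquad 2y_n(\tau_n(x))\ \text{ at }1,
\]
and $0$ elsewhere. For each $n$, only finitely many values of $y_n$ occur, and we
fix one map for each value. After a unitary conjugation, its finite-dimensional
image lies in some $B^{(m)}$.

From \eqref{connect} we read off the multiplicities of the restriction of
$\psi_n^x$ to $Q_j$ for $j<n$:
\begin{itemize}
\item[(a)] at $1$ it is $2y_n(\tau_n(x))$;
\item[(b)] at $0$ it is a class independent of $x$, minus $2y_n(\tau_n(x))$;
\item[(c)] on $(0,1)$ it is independent of $x$, and it is at least
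$\epsilon_{j+1}$ at each point $l/2^j$, $0<l<2^j$.
\end{itemize}
Regard $B$ as the upper left corner of $M_n(B)$, and put
$P=\prod_{n\ge2}M_n(B)$ and $I=\bigoplus_{n\ge2}M_n(B)$. For $q\in Q_j$ and
$\lambda\in\CC$, consider the sequence
\begin{equation}\label{lift}
\bigl(\diag(\psi_n^x(q),\lambda1_{n-1})\bigr)_{n\ge j},
\end{equation}
completed by zeros. These sequences define a unital $*$-homomorphism
$Q\oplus\CC\to P/I$, which is injective because $Q$ is simple. Let
$A_x\subseteq P$ be the preimage of its range. Thus
\[
0\longrightarrow I\longrightarrow A_x\longrightarrow Q\oplus\CC\longrightarrow0 .
\]

\step{2}{Their structure.}
The primitive quotients of $A_x$ are the $M_n(B)$, $Q$ and $\CC$. The algebra is
generated by $I$ and countably many sequences \eqref{lift}. Each coordinate of
each generator is a Borel function of $x$ with finitely many values, so the family
is Borel.

Choose increasing $m_j\to\infty$ such that $B^{(m_j)}$ contains the images of
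$\psi_n^x$ for $n<j$. The sequences which lie in $M_n(B^{(m_j)})$ for $n<j$, and
have the form \eqref{lift} for $n\ge j$, form a subhomogeneous algebra. These
algebras increase with $j$ and have dense union. So $A_x$ is $ASH$.

Any $a\in A_x$ is close to an element $a'$ whose image in $Q\oplus\CC$ is
invertible. The coordinates of $a'$ are then invertible, with uniformly bounded
inverses, from some point on. The finitely many others can be perturbed to
invertibles. So $A_x$ has stable rank one. The same argument with self-adjoint
elements gives real rank zero.

The quotient map and the coordinate maps send $K_0(A_x)$ to
\[
H=\Bigl\{(s,l,(g_n))\in\ZZ[\tfrac12]\oplus\ZZ\oplus\prod_{n\ge2}G\ \Bigm|\
g_n=s+l(n-1)\text{ for all large }n\Bigr\}.
\]
Indeed, the generators of $K_0(Q\oplus\CC)$ lift to projections \eqref{lift}, whose
classes land in $H$, and $K_0(I)=\bigoplus G$. The same facts, with half-exactness,
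show that $K_0(A_x)\to H$ is bijective. An element of $H$ comes from a projection
exactly when $s$, $l$ and all $g_n$ are positive or zero: lift $(s,l)$ to a
projection and correct finitely many coordinates. So the ordered group $K_0(A_x)=H$
and its unit class do not depend on $x$.

\step{3}{If $x-x'\in c_0$, then $A_x\simeq A_{x'}$.}
From now on, write $\tau_n=\tau_n(x)$ and $\tau_n'=\tau_n(x')$. We have
$|\tau_n-\tau_n'|\le|x_k-x_k'|$. For fixed $k$, both numbers equal $1$ for all but
finitely many $l$. Hence $\tau_n-\tau_n'\to0$. By (H2), for every $j$,
\begin{equation}\label{small}
|y_n(\tau_n')-y_n(\tau_n)|\le\epsilon_{j+1}/2\qquad\text{for all large }n.
\end{equation}
Choose $j(n)\to\infty$ so slowly that, for large $n$, we have $j(n)<n$ and the
inequality in \eqref{small} holds with $j=j(n)$. By (a)--(c), Lemma \ref{shift}
applies on $Q_{j(n)}$ with $m=2^{j(n)}$ and $g=\epsilon_{j(n)+1}/2$. It gives
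unitaries $w_n\in B$ such that
\begin{equation}\label{inter}
\|w_n\psi_n^x(q)w_n^*-\psi_n^{x'}(q)\|\le2\osc(q,2^{-j(n)})\longrightarrow0
\qquad\Bigl(q\in\bigcup_iQ_i\Bigr).
\end{equation}
Conjugation by $(\diag(w_n,1_{n-1}))_n\in P$ carries $A_x$ onto $A_{x'}$.

\step{4}{Proof of} (ii).
Let $x,x'$ be arbitrary. The algebra $B\otimes\JS$ has stable rank one
\cite[Theorem 6.7]{Ro} and weakly unperforated $K_0$-group \cite[Theorem 1]{GJS}.
Put $y=y_n(\tau_n')-y_n(\tau_n)$. For $n>j+1$, (H1) gives
\[
2(\epsilon_{j+1}/2\pm y)\ge\epsilon_{j+1}-\epsilon_n>0 .
\]
So \eqref{small} holds in $K_0(B\otimes\JS)$. As in $3^\circ$, there are unitaries
$w_n\in B\otimes\JS$ satisfying \eqref{inter} for the maps $\psi_n^x\otimes1$ and
$\psi_n^{x'}\otimes1$.

Since $\JS\simeq\JS^{\otimes\infty}$ \cite{JS}, we may place the second leg of $w_n$
in the $n$-th tensor factor. Then $(w_n)$ asymptotically commutes with
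$1\otimes\JS$. Conjugation by $(\diag(w_n,1_{n-1}))_n$ in
$\prod M_n(B\otimes\JS)$ therefore carries $A_x\otimes\JS$ onto
$A_{x'}\otimes\JS$. This isomorphism is inner in each coordinate and induces the
identity on $(Q\oplus\CC)\otimes\JS$.

The unital map $\CC\to\JS$ is a $\KK$-equivalence \cite{JS}, so
$A_x\to A_x\otimes\JS$ is a $\KK$-equivalence over the primitive ideal space, and
likewise for $x'$. Composing, we get an ideal-related $\KK$-equivalence from $A_x$
to $A_{x'}$ which induces the identity on $H$. By $2^\circ$, this proves (ii).

\step{5}{A stable isomorphism fixes almost every coordinate.}
Let $\Phi:A_x\otimes\mathcal K\to A_{x'}\otimes\mathcal K$ be an isomorphism. The
minimal nonzero ideals of both algebras are the $M_n(B)\otimes\mathcal K$. So
$\Phi$ permutes them by a bijection $\pi$ of $\{2,3,\dots\}$, and induces
automorphisms $\varphi_n$ of $G$ with $(\Phi_*g)_{\pi(n)}=\varphi_n(g_n)$.

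It also induces an automorphism of $(Q\oplus\CC)\otimes\mathcal K$, which acts on
$K_0$ by $(s,l)\mapsto(2^ms,l)$ for some $m\in\ZZ$. Applying $\Phi_*$ to elements of
$H$ lying over $(1,0)$ and $(0,1)$, we find for large $n$ that
\[
\varphi_n(1)=2^m,\qquad\varphi_n(n-1)=\pi(n)-1 .
\]
So $\pi(n)-1=2^m(n-1)$ for large $n$. As $\pi$ is a bijection, $m=0$. Hence there is
$n_0$ such that $\pi(n)=n$ and $\varphi_n(1)=1$ for $n\ge n_0$.

Let $c$ be the central projection onto the coordinates $n\ge n_0$. Then
$\Phi_*[c]=[c]$ in $H$. By cancellation we obtain an isomorphism
$cA_x\to cA_{x'}$ which preserves each $M_n(B)$. It has the form
$(a_n)\mapsto(\beta_n(a_n))$ with $\beta_n$ an automorphism of $M_n(B)$. On the
quotient $Q\oplus\CC$ it induces $\alpha\oplus\operatorname{id}$ for some
automorphism $\alpha$ of $Q$.

\step{6}{A stable isomorphism forces $x-x'\in c_0$.}
Choose $l_k\in\ZZ$ with $|x_k-l_k/k|\le1/k$, and let $S$ be the set of indices
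$n\leftrightarrow(k,l_k)$. Then $\tau_n\to0$ along $S$. It suffices to show that
$\tau_n'\to0$ along $S$, for then $x_k'-l_k/k\to0$.

Let $\mathcal F,\gamma,C$ be as in Lemma \ref{rigid}. Fix $j$, and let
$\iota:\II\to Q_j$ be the embedding as a corner. By Lemma \ref{Q} there is a unitary
$w\in Q$ with $\|\alpha(\iota(f))-w\iota(f)w^*\|<\gamma$ for $f\in\mathcal F$. Lift the
image of $w\oplus1$ in $P/I$, under the embedding that defines $A_{x'}$, to a sequence
of unitaries $w_n\in M_n(B)$. For large $n$, the elementary maps
\[
\beta_n\circ\psi_n^x\circ\iota,\qquad\Ad w_n\circ\psi_n^{x'}\circ\iota
\]
then differ by less than $\gamma$ on $\mathcal F$. The second sends $1$ to a
projection of class $\epsilon_j$. Lemma \ref{rigid} and (a) give
$\beta_{n*}(\epsilon_j)=\epsilon_j$ and
\[
2\beta_{n*}(y_n(\tau_n))-2y_n(\tau_n')=2y\qquad\text{with }|y|\le C\epsilon_j .
\]
In particular, $t=\beta_{n*}(y_n(\tau_n))-y_n(\tau_n')-y$ is a torsion element.

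For large $n\in S$ we have $|y_n(\tau_n)|\le\epsilon_j$, by (H2) and $y_n(0)=0$. Since
$\beta_{n*}$ preserves the order and fixes $\epsilon_j$,
\[
y_n(\tau_n')+t=\beta_{n*}(y_n(\tau_n))-y\ge-(C+1)\epsilon_j .
\]
By (H3), $\tau_n'\le8(C+1)\epsilon_j+8\epsilon_n$. The constant $C$ does not depend on
$j$, so $\tau_n'\to0$ along $S$. This completes the proof of (i).
\end{proof}

\section{Building large halves}\label{build}

It remains to establish the following, which together with Proposition \ref{reduce}
gives Theorem \ref{main}.

\begin{proposition}\label{exist}
There is a simple unital $ASH$ algebra of real rank zero and stable rank one with large
halves.
\end{proposition}

The algebra will be a crossed product. Real rank zero and the $ASH$ property come from
\cite[Proposition 3.1 and Theorem C]{AGL}, and stable rank one from \cite{AlLu}. The
combined statement is:

\begin{theorem}[An--Gong--Liu, Alboiu--Lutley]\label{agl}
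Let $T_0$ be a minimal homeomorphism of a compact metrizable space $X_0$ which has an
infinite odometer as a factor. There are positive integers $r_j$ and a minimal
homeomorphism $T$ of
\[
X=X_0\times\prod_{j=1}^\infty U(r_j)
\]
such that the projection $X\to X_0$ is a factor map, and $C(X)\rtimes_T\ZZ$ is a simple
unital $ASH$ algebra of real rank zero and stable rank one.
\end{theorem}

We apply it to a subshift of the kind introduced by Giol and Kerr \cite{GK}. Define sets
of words $W_n\subseteq(S^2)^{L_n}$, starting from $L_0=1$ and $W_0=S^2$. Given $W_n$,
choose $w_1,\dots,w_{2h}\in W_n$ so that the pairs $(w_{2i-1},w_{2i})$ are $2^{-n}$-dense
in $W_n\times W_n$ for the maximum metric. Choose $m$ such that $m+2h$ is a power of $2$
and $m/(m+2h)\ge1-2^{-n-3}$. Put
\[
W_{n+1}=W_n^{\,m}\times\{w_1\}\times\dots\times\{w_{2h}\},\qquad L_{n+1}=(m+2h)L_n .
\]
Each $W_n$ is a product whose factors, indexed by $0,\dots,L_n-1$, are spheres or points.
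Call a position {\em free}\/ if its factor is a sphere. Since
$\prod_n(1-2^{-n-3})\ge3/4$, we have:
\begin{equation}\label{free}
\begin{minipage}{0.8\textwidth}
for $N\ge n$, at least $3/4$ of the $L_N/L_n$ consecutive blocks of length $L_n$ in $W_N$
are full factors $W_n$.
\end{minipage}
\end{equation}

Let $\Omega$ be the group of $2$-adic integers. Let $X^{(n)}$ consist of the
$(\omega,\xi)\in\Omega\times(S^2)^\ZZ$ such that $(\xi_i,\dots,\xi_{i+L_n-1})\in W_n$
whenever $L_n$ divides $\omega+i$. These compact sets decrease. Put
\[
X_0=\bigcap_nX^{(n)},\qquad T_0(\omega,\xi)=(\omega+1,(\xi_{i+1})_i).
\]
By compactness, $X_0$ maps onto the odometer $\Omega$.

The system is minimal. Indeed, let $(\omega,\xi)$ and $(\omega',\xi')$ be in $X_0$. For
large $n$, a given finite window of $\xi'$ lies inside two consecutive $W_n$-blocks. Any
$W_{n+1}$-block of $\xi$ contains two consecutive $W_n$-blocks within $2^{-n}$ of these.
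The translate of $(\omega,\xi)$ which aligns the two pairs is within $2^{-n}$ of $\xi'$ on
the window, and its first coordinate is congruent to $\omega'$ modulo $L_n$.

Take $(X,T)$ from Theorem \ref{agl}, and put $B=C(X)\rtimes_T\ZZ$ and $G=K_0(B)$. We
regard functions on $X_0$ as functions on $X$. For $L$ a power of $2$, let $\chi_{L,i}$ be
the indicator function of $\{\omega\equiv i\bmod L\}$. Its class in $G$ does not depend on
$i$, and $1/L\mapsto[\chi_{L,0}]$ defines a dyadic scale.

Let $\eta\in M_2(C(S^2))$ be the Bott projection, and put
\[
b_{L,i}=[\chi_{L,i}\,\eta(\xi_0)]\in G .
\]
We have $\eta\le1_2$, and the rank two bundle $\eta\oplus\eta$ over $S^2$ contains a
trivial line bundle. Hence
\begin{equation}\label{b}
0\le b_{L,i}\le2/L,\qquad2b_{L,i}\ge1/L .
\end{equation}

Our first lemma says that positive classes always have positive halves, up to a small
remainder. It uses only the Riesz interpolation property of $G$, which follows from real
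rank zero and stable rank one \cite{Zh}.

\begin{lemma}\label{halve}
Let $g\in G^+$, and let $\epsilon>0$ be dyadic. Then $g=2a+r$ with $a\ge0$ and
$0\le r\le\epsilon$.
\end{lemma}
\begin{proof}
As $\epsilon$ is an order unit, Riesz decomposition writes $g$ as a finite sum of elements
of $[0,\epsilon]$. By induction on the number of terms, it suffices to treat $g=g_1+g_2$
with $g_1,g_2\in[0,\epsilon]$. Both $0$ and $g-\epsilon$ lie below both $g_1$ and $g_2$.
Let $a$ interpolate. Then $0\le g-2a\le g-a\le\epsilon$.
\end{proof}

The second lemma shows that the inequality $2b_{L,i}\ge1/L$ cannot be divided by $2$, even
modulo torsion. The obstruction is Villadsen's \cite{Vi}, transported to crossed products as
in \cite{GK,AGL}. The additional point is the treatment of torsion.

\begin{lemma}\label{chern}
Let $F$ be a set of free positions of $W_n$, let $t\in G$ be a torsion element, and let $s$
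be dyadic. If $\sum_{i\in F}b_{L_n,i}+t\ge s$, then $s\le|F|/(4L_n)$.
\end{lemma}
\begin{proof}
We may assume that $s>0$.

\step{1}{The torsion element.}
Each $X^{(k)}$ is a finite disjoint union of products of a Cantor set with countably many
spheres $S^2$, so it has torsion-free $K$-theory. By continuity, so has $X_0$. The groups
$K^*(U(r))$ are free, so $K^*(X)$ is torsion-free by the K\"unneth formula and continuity.

By the Pimsner--Voiculescu sequence, the map $K^0(X)\to G$ has kernel $(1-T^*)K^0(X)$, and
its cokernel embeds in $K^1(X)$. Therefore $t$ is the image of a class $v=[E_+]-[E_-]$ such
that
\[
Mv=v'-T^*v',\qquad v'=[E_1]-[E_2].
\]
Here $M\ge1$, and $E_\pm,E_1,E_2$ are projections in matrices over $C(X)$. Consequently, for
every $L$,
\begin{equation}\label{tele}
M\sum_{0\le l<L}(T^l)^*v=v'-(T^L)^*v' .
\end{equation}

\step{2}{An embedding of bundles.}
Put $P_F=\sum_{i\in F}\chi_{L_n,i}\,\eta(\xi_0)$. Write $s=h/L'$ with $L'$ a power of $2$,
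and let $P_s$ be the direct sum of $h$ copies of $\chi_{L',0}$. Put $P=P_F\oplus E_+$ and
$P'=P_s\oplus E_-$. By hypothesis and cancellation, there is a matrix $V$ over $B$ with
$V^*V=P'$ and $VV^*\le P$. Choose a matrix $V'=PV'P'$ with $\|V-V'\|<1$ whose entries are
Laurent polynomials over $C(X)$, of degree at most $w$, in the implementing unitary.

For $\zeta\in X$, consider the regular representation of $B$ on $\ell^2(\ZZ)$ in which
$f\in C(X)$ acts as $\diag(f(T^l\zeta))_l$. There $V'$ is injective on the range of $P'$. It
has band width at most $w$, and its entries are continuous in $\zeta$. So for every $L$ it
gives an embedding of vector bundles over $X$,
\begin{equation}\label{embed}
\bigoplus_{0\le l<L}P'\circ T^l\ \hookrightarrow\ \bigoplus_{-w\le l<L+w}P\circ T^l .
\end{equation}

\step{3}{Chern classes.}
Let $N\ge n$ be so large that $L'$ divides $L=L_N$. Fix a point $(0,\xi)\in X_0$. Replacing
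$\xi_0,\dots,\xi_{L-1}$ by any word of $W_N$ keeps it in $X_0$, since every later $W_k$ is a
product beginning with the factor $W_N$. Taking all unitary coordinates equal to $1$, we
obtain a continuous map $W_N\to X$. We pull back all bundles to the connected space $W_N$
along this map, without changing notation.

Over $W_N$, the bundle $\bigoplus_{0\le l<L}P_s\circ T^l$ is trivial of rank $sL$. The bundle
$\Xi=\bigoplus_{0\le l<L}P_F\circ T^l$ has rank $|F|L/L_n$. By \eqref{free}, it is the sum of
a trivial bundle and
\[
d\ge\tfrac34|F|L/L_n
\]
Bott bundles pulled back from distinct sphere factors. So its rational total Chern class
$c(\Xi)$ has a nonzero component in $H^{2d}$.

Let $\Lambda$ be the quotient bundle of \eqref{embed}. Let $\Delta$ be the sum of the $2w$
terms on the right side of \eqref{embed} with $l<0$ or $l\ge L$. Then
\[
[\Lambda]=[\Xi]-sL+[\Delta]+\sum_{0\le l<L}(T^l)^*v\qquad\text{in }K^0(W_N).
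\]
The five bundles $\Delta$, $E_1$, $E_2$, $E_1\circ T^L$ and $E_2\circ T^L$ are subbundles of
a trivial bundle whose rank $R$ does not depend on $N$. By \eqref{tele},
\begin{gather*}
\rank\Lambda\le|F|L/L_n-sL+3R,\\
c(\Xi)=c(\Lambda)\,c(\Delta)^{-1}
\left(\frac{c(E_2)\,c(E_1\circ T^L)}{c(E_1)\,c(E_2\circ T^L)}\right)^{1/M}.
\end{gather*}
Rational powers are defined by the binomial series. Each of the five bundles is pulled back
from a Grassmannian of complex dimension at most $R^2$. So every rational power of its total
Chern class vanishes in $H^{2k}$ for $k>R^2$. It follows that $d\le\rank\Lambda+5R^2$, whence
\[
\tfrac34|F|L/L_n\le|F|L/L_n-sL+3R+5R^2 .
\]
Divide by $L$ and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of \ref{exist}]
Given a dyadic $\delta>0$, choose $n\ge1$ with $L=L_n\ge2/\delta$. By \eqref{free}, $W_n$ has
$L/2$ distinct free positions $i_1,\dots,i_{L/2}$. Write $b_l=b_{L,i_l}$. By \eqref{b} and
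Lemma \ref{halve},
\[
2b_l-1/L=2a_l+r_l,\qquad a_l\ge0,\quad0\le r_l\le\delta/L .
\]
Put
\[
u_l=b_l-1/(2L)-a_l,\qquad y(\tau)=\sum_{1\le l\le\tau L/2}u_l .
\]
Then $y$ is a step function with $y(0)=0$. Since $2u_l=r_l$, it satisfies (H1).

We have $0\le a_l\le2a_l\le2b_l-1/L$, so $-b_l\le u_l\le b_l$. Thus $|u_l|\le2/L$ by
\eqref{b}. Up to sign, $y(\tau)-y(\tau')$ is a sum of at most $|\tau-\tau'|L/2+1$ of the
$u_l$. This gives (H2).

Finally, suppose that $y(\tau)+t\ge-s$ with $t$ torsion, and put
$h=\lfloor\tau L/2\rfloor$. As $a_l\ge0$,
\[
b_1+\dots+b_h+t\ge h/(2L)-s .
\]
Lemma \ref{chern} yields $h/(2L)-s\le h/(4L)$. Hence $s\ge h/(4L)\ge\tau/8-\delta$, which is
(H3).
\end{proof}

\begin{remark}
Gluing a sequence of simple algebras to a fibre at infinity by means of a class in
$K$-theory with coefficients is a familiar source of counterexamples; see \cite{DL1,DE}. There
the gluing is detected by the values of the class in the quotients. Here the image of the
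K\"unneth class in the $n$-th coordinate is $\rho(2y_n(\tau_n))=0$, whatever $x$ is. The
information lies in the bound $C$ of Lemma \ref{rigid}, which is the same in every corner,
however small. This is why the invariant can vary continuously, and why it disappears after
tensoring with $\JS$.
\end{remark}

\begin{remark}
Our argument needs both perforation and infinitely many ideals. It therefore leaves intact the
classification with slow dimension growth in \cite{DG}, and shows that some regularity
hypothesis is indispensable for any classification of the $ASH$ algebras of real rank zero and
stable rank one by countable structures. It does not decide whether the theorem of \cite{Ei}
on algebras with finitely many ideals persists without such a hypothesis.
\end{remark}

\end{document}
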